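\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Ramsey graphs with few vertices and few edges]{On Ramsey graphs with\\ few vertices and few edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

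\begin{document}

\begin{abstract}
Let each of $H_1,\dots,H_q$ be a tree of bounded degree, a fixed power of a path or a cycle, or a disjoint union of graphs of bounded order. We show that for every $\eps>0$ there is a graph $G$ of bounded maximum degree, on at most $(1+\eps)r(H_1,\dots,H_q)$ vertices, such that $G\to(H_1,\dots,H_q)$. For arbitrary graphs of bounded degree and bounded treewidth we prove that a host of bounded degree needs asymptotically as many vertices as the worst almost complete host. Our hosts are built from high-dimensional expanders.
\end{abstract}

\maketitle

\section{Introduction}

For a sequence of graphs $\bH=(H_1,\dots,H_q)$, the symbol $G\to\bH$ means that whenever the edges of $G$ are colored with colors $1,\dots,q$, some color $c$ contains a copy of $H_c$. Such a $G$ is a Ramsey graph, or a host, for $\bH$. The least number of vertices of a host is the Ramsey number $r(\bH)$, and the least number of edges is the size Ramsey number $\hat r(\bH)$.

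For many sparse graphs both numbers are linear. Linear bounds on $\hat r$ were proved for paths by Beck~\cite{B}, for trees of bounded degree by Friedman and Pippenger~\cite{FP}, for cycles by Haxell, Kohayakawa, and {\L}uczak~\cite{HKL}, and for powers of paths by Clemens {\it et al.}~\cite{Cl} and Han {\it et al.}~\cite{Han}. Kam\v{c}ev {\it et al.}~\cite{KLWY} and Berger {\it et al.}~\cite{Ber} extended them to all graphs of bounded degree and bounded treewidth. For $n$-vertex graphs of bounded degree and treewidth $w$, the results of Dragani\'c {\it et al.}~\cite{DKMPS} and Distel and Wood~\cite{DW} give $\hat r=O(wn)$. The hosts in all these proofs have many times more vertices than $r(\bH)$.

Can one host be economical in both respects? Not if it must have exactly $r(\bH)$ vertices. {\L}uczak, Polcyn, and Rahimi~\cite{LPR} proved that for large $n$ and odd $k\le n$ the sparsest host for $(C_n,C_k)$ on $2n-1$ vertices has $\lceil (n+1)(2n-1)/2\rceil$ edges. They asked how many edges are needed for a given graph when additional vertices are allowed. For paths and long cycles, a small proportion of additional vertices brings the number of edges down to a linear one, since a sparse random graph can serve as the host (see Letzter~\cite{Let,Let2}, Krivelevich, Kronenberg, and Mond~\cite{KKM}, and Ara\'ujo, Pavez-Sign\'e, and Sanhueza-Matamala~\cite{APS}). This approach fails already for the square of a path, because a random graph of bounded average degree has almost no triangles. We show that the phenomenon is nevertheless quite general.

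\begin{theorem}\label{thm:main}
For all $q$, $\Delta$, and $\eps>0$ there exists $D$ with the following property. Let each of $H_1,\dots,H_q$ have maximum degree at most $\Delta$ and be a tree, a power of a path, a power of a cycle, or a graph whose components have at most $\Delta$ vertices. Then there is a graph $G\to\bH$ with at most $(1+\eps)r(\bH)$ vertices and maximum degree at most $D$.
\end{theorem}

For instance, $r(P_n^2,P_n^2)=(3+o(1))n$ by Allen {\it et al.}~\cite{AMRS}, so the square of a path has a host of bounded degree on $(3+\eps)n$ vertices. For most $\bH$ covered by the theorem the asymptotic value of $r(\bH)$ is unknown, and the proof does not use it.

Our second result applies to all graphs of bounded degree. It links the question with a problem of Schelp~\cite{Sch}, who asked when the complete host can be replaced by an arbitrary graph of the same order and large minimum degree (see \cite{Ben} for cycles and \cite{KPS} for trees, both in two colors). Let $r_\delta(\bH)$ be the least $N$ such that $G\to\bH$ for \emph{every} graph $G$ on $N$ vertices whose complement has maximum degree at most $\delta N$.

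\begin{theorem}\label{thm:schelp}
For all $q$, $\Delta$, and $\eps,\delta>0$ there exists $D$ with the following property. Let $H_1,\dots,H_q$ have maximum degree at most $\Delta$ and treewidth at most $w$, where $w\ge1$, and let $r_\delta(\bH)<\infty$. Then there is a graph $G\to\bH$ with at most $(1+\eps)r_\delta(\bH)$ vertices and maximum degree at most $Dw$.
\end{theorem}

The converse is immediate. By the theorem of Sauer and Spencer~\cite{SS}, an $N$-vertex graph of maximum degree at most $D$ is contained in every $N$-vertex graph whose complement has maximum degree less than $N/(2D)$. So a host of maximum degree at most $D$ has at least $r_{1/(3D)}(\bH)$ vertices. Thus, for graphs of bounded degree and bounded treewidth, finding the least order of a host of bounded degree and finding $r_\delta$ for small $\delta$ are asymptotically the same problem. The same remark, applied to Theorem~\ref{thm:main}, gives an asymptotic answer to Schelp's question in any number of colors.

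\begin{corollary}
For all $q,\Delta,\eps$ there exists $\delta>0$ such that $r_\delta(\bH)\le(1+\eps)r(\bH)$ for every $\bH$ as in Theorem~\ref{thm:main}.
\end{corollary}

Finally, the Ramsey number itself can be used for every graph of bounded degree, if a few edges may be missing from the monochromatic copy.

\begin{theorem}\label{thm:almost}
For all $q$, $\Delta$, and $\eps>0$ there exists $D$ with the following property. From every graph $H$ of maximum degree at most $\Delta$ and treewidth $w\ge1$ one can delete at most $Dw$ edges so that the resulting graph has a $q$-color host with at most $(1+\eps)r(H,\dots,H)$ vertices and maximum degree at most $Dw$.
\end{theorem}

In Section~\ref{sec:main} we deduce the three theorems from Lemmata~\ref{l:sparse} and~\ref{l:dense}. The host is constructed in Section~\ref{sec:host}, and the two lemmata are proved in Sections~\ref{sec:sparse} and~\ref{sec:dense}.

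Let us add a few comments. The main tool is a regularity lemma for a graph of bounded degree (Lemma~\ref{l:structure}). Our host is a union of large cliques. We apply Szemer\'edi's lemma inside each clique, and use high-dimensional expansion to glue many of these local partitions into one structure which covers almost all vertices. The host depends only on its order and on the parameters, not on $\bH$.

We do not know whether Theorem~\ref{thm:main} holds for all graphs of bounded degree and bounded treewidth. By Theorem~\ref{thm:schelp} and its converse, this is now a question about dense graphs only. Our constants come from the Regularity Lemma and are huge. In particular, we say nothing about the value, or the existence, of the limit of $\hat r(C_n,C_k)/n$, which is also discussed in~\cite{LPR}.

\section{Proofs of the theorems}\label{sec:main}

Both lemmata are stated in terms of reduced colorings with loops.

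\begin{definition}
A {\bf $\delta$-template} $R$ on $[t]$ is a partial $q$-coloring of the edges and loops of the complete graph on $[t]$, in which every loop is colored and at most $\delta t^2$ ordered pairs are uncolored. By $R_c$ we denote the graph, with loops, formed by color $c$. The {\bf load} of $a\in[t]$ under a map $\psi$ into $[t]$ is $|\psi^{-1}(a)|$. We write $R\to_N\bH$ if for some $c$ there is a homomorphism $H_c\to R_c$ with all loads at most $N/t$.
\end{definition}

The first lemma passes from templates to a sparse graph.

\begin{lemma}\label{l:sparse}
For all $q,\Delta$, and $\eps,\delta>0$ there exist $T$ and $D$ such that for every integer $w\ge1$ and every $N\ge Dw$ there is a graph $G$, with at most $(1+\eps)N$ vertices and maximum degree at most $Dw$, for which the following holds. If $H_1,\dots,H_q$ have maximum degree at most $\Delta$ and treewidth at most $w$, and $R\to_N\bH$ for every $\delta$-template $R$ on at most $T$ vertices, then $G\to\bH$.
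\end{lemma}

The second one passes from the complete graph to templates. For connected matchings a reduction of this kind was found by Letzter~\cite{Let2}.

\begin{lemma}\label{l:dense}
For all $q,\Delta$, $\eps>0$, and $0<\alpha\le1$ there exists $\delta>0$ such that for every $T$ there is $\beta\in(0,\alpha)$ for which the following holds. Let $N\ge1/\beta$ and $K_N\to\bH$. Suppose that each $H_c$ has maximum degree at most $\Delta$, and that either all its components have at most $\beta N$ vertices, or it has at least $\alpha N$ vertices and is a tree or a power of a path or a cycle. Then $R\to_{(1+\eps)N}\bH$ for every $\delta$-template $R$ on at most $T$ vertices.
\end{lemma}

Since $\eps$ is arbitrary, in the proofs below it is enough to find hosts with $(1+\eps)^2$ in place of $1+\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:schelp}]
Let $N=r_\delta(\bH)$ and $\eta=\min\{\eps,\delta,1\}/10$. Take $T$ and $D$ from Lemma~\ref{l:sparse} applied with $\eta^2$ in place of $\delta$, and enlarge $D$ so that $D\ge 10T/\eta$. If $N<Dw$, we use $G=K_N$. Otherwise consider an $\eta^2$-template $R$ on $t\le T$ vertices. At most $\eta t$ of its vertices lie in more than $\eta t$ uncolored pairs. Delete them, and replace the other vertices by disjoint sets of size at most $(1+2\eta)N/t$, with $N$ elements in total. Join two elements by an edge of color $c$ if the corresponding pair or loop of $R$ has color $c$. In this graph every vertex has at most $\eta(1+2\eta)N\le\delta N$ non-neighbors, so it contains some $H_c$ in color $c$. Hence $R\to_{(1+\eps)N}\bH$, and Lemma~\ref{l:sparse} gives the host.
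\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:almost}]
Put $\alpha_0=1$ and proceed as follows for $j=0,\dots,q$. Take $\delta_j$ from Lemma~\ref{l:dense} for $\alpha=\alpha_j$, then $T_j$ and $D_j$ from Lemma~\ref{l:sparse} for $\delta=\delta_j$, and let $\alpha_{j+1}$ be the value of $\beta$ which Lemma~\ref{l:dense} gives for $T_j$. Set $\beta=\alpha_{q+1}$ and $D=\max\{D_0,\dots,D_q,1/\beta\}$.

Suppose that $K_N\to\bH$, where $N\ge Dw$ and all $H_c$ have maximum degree at most $\Delta$ and treewidth at most $w$. Suppose also that each $H_c$ is a tree, a power of a path or a cycle, or has only components of order at most $\beta N$. One of the $q+1$ disjoint intervals $(\alpha_{j+1}N,\alpha_jN)$ contains none of the numbers $|V(H_c)|$. For this $j$ the assumptions of Lemma~\ref{l:dense} hold. So Lemma~\ref{l:sparse} gives a host with at most $(1+\eps)^2N$ vertices and maximum degree at most $Dw$. If $N<Dw$, then $K_N$ is such a host.

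Theorem~\ref{thm:main} follows with $N=r(\bH)$ and $w=2\Delta$. For Theorem~\ref{thm:almost} let $N=r(H,\dots,H)\ge|V(H)|$. A graph of treewidth $w$ on at most $N$ vertices has a set of at most $(w+1)/\beta$ vertices whose removal leaves components of order at most $\beta N$. We delete the at most $2\Delta w/\beta$ edges which meet this set and apply the previous paragraph.
\end{proof}

\section{The host graph}\label{sec:host}

We need a sparse family of sets in which a typical member gives a good sample, not only of the vertices, but also of the $M$-tuples of vertices. Such families were obtained from high-dimensional expanders by Dinur and Kaufman~\cite{DK}. For a measure $\nu$ and a function $f$ we write $\nu f$ for the integral of $f$.

\begin{definition}
Let $\cF$ be a family of subsets of $V$, all of the same size, which covers all vertices equally often. For $\sigma\in\cF$ let $\nu_\sigma$ be the uniform distribution on $\sigma^M$. For nonempty $\cE\subseteq\cF$ let $\nu_\cE$ be the average of $\nu_\sigma$ over $\sigma\in\cE$, and put $\nu=\nu_\cF$. We call $\cF$ an {\bf $(M,\xi)$-sampler} if, for a uniformly random $\sigma\in\cF$,
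\[
\Var(\nu_\sigma f)\le\xi\,\nu(f^2)\qquad\text{for every } f\colon V^M\to\mathbb R .
\]
\end{definition}

An $(M,\xi)$-sampler is clearly an $(M',\xi)$-sampler for all $M'\le M$. We use the definition only through the following consequence, in which the \emph{density} of $\cE$ is $|\cE|/|\cF|$.

\begin{fact}\label{f:sampler}
If $\cE$ has density $p$ in an $(M,\xi)$-sampler, then $\|\nu_\cE/\nu-1\|_{L^2(\nu)}\le\sqrt{\xi/p}$.
\end{fact}

\begin{proof}
The function $f=\nu_\cE/\nu-1$ on the support of $\nu$ has $\nu f=0$. Hence
\[
\|f\|^2=\nu_\cE f\le\big(\E_{\sigma\in\cE}(\nu_\sigma f)^2\big)^{1/2}\le\sqrt{\xi/p}\,\|f\|.\qedhere
\]
\end{proof}

Let $\tau$ be a subset of an edge of an $S$-uniform hypergraph, with $|\tau|\le S-2$. The \emph{link} of $\tau$ is the weighted graph in which the weight of a pair $xy$ outside $\tau$ is the number of edges containing $\tau\cup\{x,y\}$. The next result is due to Kaufman and Oppenheim~\cite{KO}; see Harsha and Saptharishi~\cite{HS} for an elementary proof.

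\begin{theorem}\label{thm:KO}
For all $S\ge3$ and $\lambda>0$ there are a constant $D_0$ and a sequence of $S$-partite $S$-uniform hypergraphs such that
\begin{enumerate}[label=\upshape(\roman*)]
\item each of them is regular of degree at most $D_0$;
\item their orders tend to infinity, and the ratio of two consecutive orders is at most $D_0$;
\item the normalized adjacency matrix of every link, including that of the empty set, has second largest eigenvalue at most $\lambda$.
\end{enumerate}
\end{theorem}

Here the edges correspond to the elements of $\mathrm{SL}_S(\mathbb F_p[X]/X^j)$, where $p$ is a fixed large prime and $j>S$. The vertices are the cosets of $S$ subgroups whose common order does not depend on $j$. This gives (i) and (ii).

\begin{lemma}\label{l:host}
For all $M$ and $\xi>0$ there exists $L$ such that for every integer $\ell\ge1$ and every $n\ge L\ell$ there is an $(M,\xi)$-sampler $\cF$ on a set $V$ with $(1-1/\ell)n\le|V|\le n$ and with the following structure. The set $V$ is partitioned into {\bf blobs} of equal size between $\ell$ and $L\ell$, every member of $\cF$ is a union of at most $L$ blobs, and every vertex lies in at most $L$ members.
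\end{lemma}

\begin{proof}
Take $S\ge\max\{3,2M^2/\xi\}$, $\lambda=S^{-2}$, and a hypergraph from Theorem~\ref{thm:KO}. Let $x=(x_1,\dots,x_S)$ be its uniformly random edge, where $x_i$ lies in the $i$th part. We first show that if $I,J,C\subseteq[S]$ are disjoint, then conditionally on any value of $x_C$,
\begin{equation}\label{eq:cov}
|\Cov(f(x_I),g(x_J))|\le\frac{|I||J|}{S}\sqrt{\Var f(x_I)\Var g(x_J)} .
\end{equation}
Estimates of this type are known (see Dikstein and Dinur~\cite{DD}), and we include the short argument.

Let $I=\{i\}$ and $J=\{j\}$, and let $f,g$ have conditional mean $0$ and variance $1$. The link of $x_C$ has $k=S-|C|$ parts. The function equal to $f$ on the $i$th part, to $\pm g$ on the $j$th part, and to zero elsewhere has mean zero and Rayleigh quotient $\pm\E[fg]/(k-1)$. So $|\E[fg]|\le S\lambda=1/S$. If $|I|\ge2$, pick $i\in I$ and write
\[
\Cov(f,g)=\E\Cov(f,g\mid x_i)+\Cov(\E[f\mid x_i],g).
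\]
By induction and the Cauchy--Schwarz inequality, the two terms are at most $(|I|-1)|J|/S$ and $|J|/S$ times $\sqrt{\Var f\Var g}$ in absolute value. The case $|J|\ge2$ is symmetric, so \eqref{eq:cov} follows.

Now let $f$ be a function of $M$-tuples of vertices, and let $I,J\in[S]^M$ be independent uniformly random sequences. Then $\Var(\nu_xf)=\E_{I,J}\Cov(f(x_I),f(x_J))$. For every $I$, the probability that $J$ shares an entry with $I$ is at most $M^2/S$. For other pairs we use \eqref{eq:cov}. This yields $\Var(\nu_xf)\le(2M^2/S)\,\E_I\Var f(x_I)\le\xi\,\nu(f^2)$, so the edges form an $(M,\xi)$-sampler.

Finally, choose the hypergraph of the largest order $n'\le n/\ell$ in the sequence; it exists if $L$ is large. Replace each of its vertices by a blob of size $\lfloor n/n'\rfloor\le D_0\ell$. The result is still an $(M,\xi)$-sampler, since averaging $f$ over products of blobs preserves each $\nu_\sigma f$ and does not increase $\nu(f^2)$.
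\end{proof}

Our host is the graph on $V$ in which two vertices are adjacent if they lie in a common member of $\cF$. Its maximum degree is at most $L^3\ell$.

\section{Proof of Lemma~\ref{l:sparse}}\label{sec:sparse}

We begin with the notion of regularity. For a function $F\colon A\times B\to[-1,1]$ put
\[
\|F\|_\square=\max_{A'\subseteq A,\,B'\subseteq B}\frac{|\sum_{A'\times B'}F|}{|A||B|},\qquad
c_4(F)=\E\,F(x,y)F(x,y')F(x',y)F(x',y'),
\]
where $x,x'\in A$ and $y,y'\in B$ are independent and uniform. We have
\begin{equation}\label{eq:box}
\|F\|_\square^4\le c_4(F)\le4\|F\|_\square .
\end{equation}
These standard bounds follow from the Cauchy--Schwarz inequality applied twice, and from fixing $x'$ and $y'$, respectively.

In a colored graph, let $\chi_c(x,y)$ be $1$ if $xy$ is an edge of color $c$ and $0$ otherwise, and let $e_c(A,B)=\sum_{A\times B}\chi_c$. A pair $(A,B)$, where possibly $A=B$, is {\bf $\rho$-regular} if there are $d_1,\dots,d_q\in[0,1]$ such that $\|\chi_c-d_c\|_\square\le\rho$ on $A\times B$ for every $c$. We need a variant of the Regularity Lemma in which every class is regular with itself (compare Conlon and Fox~\cite{CF}).

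\begin{lemma}\label{l:reg}
For all $q$ and $0<\rho\le1/2$ there exists $T$ such that every $q$-colored complete graph of large enough order $n$ contains disjoint sets $P_1,\dots,P_t$ of equal size, $t\le T$, with the following properties. They cover at least $(1-\rho)n$ vertices, all pairs $(P_a,P_a)$ are $\rho$-regular, and all but at most $\rho t^2$ ordered pairs $(P_a,P_{a'})$ are $\rho$-regular.
\end{lemma}

\begin{proof}
We first claim that there is $\kappa>0$ such that, for large $u$, every set $A$ of at least $u/\kappa$ vertices contains a $u$-element set $P$ with $(P,P)$ $\rho$-regular. Put $\rho'=\rho^4/(5q)$. Apply the multicolor Regularity Lemma (see~\cite{KS}) to $A$, and then the theorems of Tur\'an and Ramsey to the reduced graph. We obtain $\lceil3/\rho'\rceil$ classes of equal size, pairwise $(\rho'/3)$-regular in every color, whose densities in color $c$ all lie within $\rho'/3$ of one number $d_c$. Their union $B$ has at least $\kappa|A|$ elements for a constant $\kappa>0$, and $(B,B)$ is $\rho'$-regular. By \eqref{eq:box}, for a random $u$-element set $P\subseteq B$ the expectation of $\sum_cc_4((\chi_c-d_c)|_{P\times P})$ is at most $4q\rho'+O(q/u)\le\rho^4$. Using \eqref{eq:box} again we get the claim.

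Define the energy of a partition of the vertex set as $\sum_c\sum_{A,B}e_c(A,B)^2/(n^2|A||B|)$, where $A,B$ run over its parts. It is at most $1$ and does not decrease under refinement. Given a partition into $p$ parts, put $u=\lfloor\kappa\rho n/p\rfloor$ and remove from each part sets $P$ as in the claim until fewer than $u/\kappa$ of its vertices remain. This gives sets $P_1,\dots,P_t$, with $t\le2p/(\kappa\rho)$, which cover at least $(1-\rho)n$ vertices.

Suppose that more than $\rho t^2$ ordered pairs of these sets are not $\rho$-regular. For each such pair choose subsets which show this for $d_c$ equal to the actual densities, and refine by all the chosen subsets. We obtain at most $t4^t+p$ parts, and the energy grows by at least $\rho t^2\cdot\rho^2u^2/n^2\ge\rho^3/4$. So the process, started from the trivial partition, stops after at most $4/\rho^3$ steps.
\end{proof}

The next lemma is the heart of the proof. It says that every coloring of the host contains an almost spanning regular blow-up of the product of a template and an expander.

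\begin{lemma}\label{l:structure}
For all $q$ and $\rho>0$ there exists $T$ such that for every $\gamma>0$ there are $m$ and $D$ with the following property. For every integer $b\ge m$ and every $n\ge Db$ there is a graph $G$ with at most $n$ vertices and maximum degree at most $Db$, such that for each $q$-coloring of $G$ one can find a $\rho$-template $R$ on $[t]$, $t\le T$, a graph $\Gamma$ with a loop at every vertex, and disjoint sets $U_{z,a}\subseteq V(G)$, $z\in V(\Gamma)$, $a\in[t]$, of size $u=mb$, which satisfy:
\begin{enumerate}[label=\upshape(\roman*)]
\item $tu|\Gamma|\ge(1-\rho)n$ and $|\Gamma|\ge1/\gamma$, where $|\Gamma|=|V(\Gamma)|$;
\item any two sets of at least $\gamma|\Gamma|$ vertices of $\Gamma$ are joined by an edge or a loop;
\item if $zz'\in E(\Gamma)$ and $aa'\in E(R_c)$, then for all $A\subseteq U_{z,a}$ and $B\subseteq U_{z',a'}$
\begin{equation}\label{eq:dense}
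e_c(A,B)\ge|A||B|/(2q)-\rho u^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\rho\le1/(4q)$. Put $\rho_1=\rho^4/5$ and take $T$ from Lemma~\ref{l:reg} for $\rho_1$. We may also assume $\gamma\le\rho_1$. Put $\gamma_1=\gamma/2$, let $m$ be large in terms of $T$ and $\gamma$, and set
\[
K=(2T)^{Tm},\quad J=\Big\lceil\frac{32K^2}{\gamma_1^3}\Big\rceil,\quad
\eta=\frac{(\gamma_1/2)^J}{T(q+1)^{T^2}},\quad \xi=\eta\Big(\frac{\rho_1^2}{2KTm}\Big)^2 .
\]
Take $L$ from Lemma~\ref{l:host} for $M=Tm$ and $\xi$. Let $C$ be an integer which is large in terms of all these constants, and put $\ell=Cb$ and $D=L^3C$. Let $\cF$ be the sampler on $V$ given by Lemma~\ref{l:host}, let $G$ be the corresponding host, and fix a coloring of $G$.

Each $\sigma\in\cF$ spans a complete graph, so Lemma~\ref{l:reg} gives sets $P^\sigma_a\subseteq\sigma$. For every $\rho_1$-regular pair of them we have $\sum_cd_c\ge1/2$, so we can select a color with $d_c\ge1/(2q)$. This defines a $\rho_1$-template. Some template $R$, on $[t]$ say, occurs for a family $\cE_0\subseteq\cF$ of density at least $1/(T(q+1)^{T^2})$.

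From now on $\nu_\sigma$ and $\nu$ are measures on $V^{tm}$, whose coordinates we index by pairs $(a,j)\in[t]\times[m]$. For $\sigma\in\cE_0$ let $\mu_\sigma$ be the uniform distribution on $\prod_{a,j}P^\sigma_a$. Let $\mu_\cE$ be its average over $\sigma\in\cE$. Note that $\mu_\sigma\le K\nu_\sigma$.

\begin{claim}\label{cl:mix}
There is a family $\cE\subseteq\cE_0$ of density at least $\eta$ such that all functions $g,h\colon V^{tm}\to[0,1]$ with $\mu_\cE g\ge\gamma_1$ and $\mu_\cE h\ge\gamma_1$ satisfy
\[
\E_{\sigma\in\cE}\,(\mu_\sigma g)(\mu_\sigma h)\ge\gamma_1^2/4 .
\]
\end{claim}

\begin{proof}
Put $\Phi(\cE)=\|\mu_\cE/\nu\|^2_{L^2(\nu)}$. If $\cE$ has density at least $\eta$, then Fact~\ref{f:sampler} gives $\Phi(\cE)\le K^2(1+\xi/\eta)\le2K^2$.

Suppose that the assertion fails for $\cE$, $g$, $h$. Let $\cE_1$ consist of those $\sigma\in\cE$ for which $\mu_\sigma g<\gamma_1/2$. Put $\cE_2=\cE\setminus\cE_1$ and $p_i=|\cE_i|/|\cE|$. From $\gamma_1\le\gamma_1/2+p_2$ we get $p_2\ge\gamma_1/2$. From
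\[
\gamma_1^2/4>\E_{\sigma\in\cE}(\mu_\sigma g)(\mu_\sigma h)\ge(\gamma_1/2)(\gamma_1-p_1)
\]
we get $p_1\ge\gamma_1/2$. Moreover $\mu_{\cE_2}g-\mu_{\cE_1}g\ge\gamma_1/2$ and $\|g\|_{L^2(\nu)}\le1$, so
\[
p_1\Phi(\cE_1)+p_2\Phi(\cE_2)-\Phi(\cE)=p_1p_2\|(\mu_{\cE_2}-\mu_{\cE_1})/\nu\|^2_{L^2(\nu)}\ge\gamma_1^3/16 .
\]
Thus, passing to $\cE_1$ or $\cE_2$, we increase $\Phi$ by at least $\gamma_1^3/16$ and keep at least a $\gamma_1/2$ fraction of the family. After $J$ such steps, starting from $\cE_0$, the density would still be at least $\eta$, while $\Phi$ would exceed $2K^2$. So the process stops earlier.
\end{proof}

Fix this $\cE$ and write $\mu=\mu_\cE$. Call two vertices equivalent if they lie in the same blob and in the same sets $P^\sigma_a$, $\sigma\in\cE$. The equivalence classes are called \emph{atoms}; a blob has at most $(T+1)^L$ of them. A \emph{type} is a product of atoms $\tau=\prod_{a,j}A_{a,j}$ with $\mu(\tau)>0$. If $\mu_\sigma(\tau)>0$, then $A_{a,j}\subseteq P^\sigma_a$ for all $a,j$, and $\mu_\sigma$ is uniform on $\tau$. Since $|\cF|\le L|V|/\ell$, there are at most $C'|V|/\ell$ types, where $C'$ depends only on $L$, $T$, and $m$.

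Let $\bar\nu$ be the law of one coordinate under $\nu_\cE$, and let $Y$ be the set of vertices $v$ with $\bar\nu(v)>(1+\rho_1)/|V|$. This set is a union of blobs. Under $\nu$ each coordinate is uniform on $V$, so by Fact~\ref{f:sampler}
\[
\rho_1\bar\nu(Y)/2\le\bar\nu(Y)-|Y|/|V|\le\sqrt{\xi/\eta}.
\]
As $\mu\le K\nu_\cE$, the types which have an atom in $Y$ have total $\mu$-measure at most $Ktm\,\bar\nu(Y)\le\rho_1$. Put
\[
z_0=\frac{(1-\rho_1)|V|}{(1+\rho_1)\,tmb},
\]
and for every other type $\tau$ create $\lfloor\mu(\tau)z_0\rfloor$ \emph{cells} of type $\tau$. Since $C$ is large, there are at least $(1-2\rho_1)z_0$ cells.

A cell of type $\prod A_{a,j}$ makes, for each pair $(a,j)$, $b$ \emph{requests} for a vertex of $A_{a,j}$. The total number of requests made to an atom $A$ outside $Y$ is at most
\[
z_0bm\;\E_{\sigma\in\cE}\sum_a\frac{|A\cap P^\sigma_a|}{|P^\sigma_a|}\le\frac{z_0bmt}{1-\rho_1}\,\bar\nu(A)\le|A| .
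\]
So we can serve all requests by distinct vertices. We do it by a uniformly random injection, independently in each atom. Let $U_{z,a}$ be the set of the $mb$ vertices given to the cell $z$ for the pairs $(a,j)$, $j\in[m]$. Call a pair of cells $zz'$, possibly with $z=z'$, \emph{good} if it satisfies the conclusion of (iii) for all colored pairs and loops $aa'$ of $R$.

Consider the following experiment. Choose $\sigma\in\cE$ uniformly, then two types $\tau,\tau'$ independently according to $\mu_\sigma$, and then, independently, a uniformly random cell $z$ of type $\tau$ and a uniformly random cell $z'$ of type $\tau'$. If a type has no cells, the corresponding cell is undefined.

\begin{claim}\label{cl:good}
The requests can be served so that
\[
\Prob(z,z'\text{ are defined and $zz'$ is not good})+\Prob(z\text{ is defined and $zz$ is not good})<\gamma_1^2/4 .
\]
\end{claim}

\begin{proof}
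We bound both probabilities with the randomness of the injections included. Fix $aa'\in E(R_c)$. Let $F_\sigma$ be the function $\chi_c-d_c$ on $P^\sigma_a\times P^\sigma_{a'}$, where $d_c\ge1/(2q)$ is the number given by regularity. By \eqref{eq:box}, $\zeta_\sigma=c_4(F_\sigma)\le4\rho_1$. Let $\zeta$ be the value of $c_4$ for the restriction of $F_\sigma$ to $U_{z,a}\times U_{z',a'}$. If $\zeta\le5\rho_1=\rho^4$, then \eqref{eq:box} gives \eqref{eq:dense}.

The square $(\zeta-\zeta_\sigma)^2$ is an average, over $8$-tuples of requests, of a function of the eight vertices which serve them. This function is bounded by $4$ in absolute value. In all but a $28/m$ fraction of the $8$-tuples the eight indices $j$ are distinct.

Pretend first that every type has a cell, and that every request is served by an independent uniform vertex of its atom. Then, given $\sigma$, an $8$-tuple with distinct indices is served by independent uniform vertices of $P^\sigma_a$ and $P^\sigma_{a'}$, and contributes zero to the expectation. So in this model $\E(\zeta-\zeta_\sigma)^2=O(1/m)$.

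In the real model every atom which receives a request has at least $b\ge m$ elements. Hence, given $\sigma,\tau,\tau',z,z'$, the joint law of the vertices serving eight distinct requests is within $28/m$, in total variation, of the pretended one. So the conditional expectation of $(\zeta-\zeta_\sigma)^2$ changes by $O(1/m)$. Discarding the outcomes with an undefined cell only lowers the expectation of a square. By Markov's inequality, the probability that the cells are defined and $\zeta>5\rho_1$ is $O(1/(\rho_1^2m))$.

The same argument works with $\tau'=\tau$ and $z'=z$, since atoms with different indices $j$ are still independent given $\sigma$. We sum over the at most $T^2$ pairs $aa'$ and use that $m$ is large.
\end{proof}

Fix such a service. Let $\Gamma$ be the graph whose vertices are the cells $z$ with $zz$ good, and whose edges and loops are the good pairs of these cells. Then (iii) holds.

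For a set $A$ of cells, let $g_A$ be the function which on each type equals the fraction of its cells lying in $A$; we put $g_A=0$ outside the types which have cells. A type $\tau$ has at most $\mu(\tau)z_0$ cells, so $\Prob(z\in A)=\mu g_A\ge|A|/z_0$. By Claim~\ref{cl:good}, at most $\rho_1z_0$ cells are missing from $\Gamma$. Thus $|\Gamma|\ge(1-3\rho_1)z_0\ge z_0/2$, which gives (i) because $C$ is large. Finally, let $A,B\subseteq V(\Gamma)$ have at least $\gamma|\Gamma|\ge\gamma_1z_0$ elements each. By Claim~\ref{cl:mix},
\[
\Prob(z\in A,\ z'\in B)=\E_{\sigma\in\cE}(\mu_\sigma g_A)(\mu_\sigma g_B)\ge\gamma_1^2/4 .
\]
By Claim~\ref{cl:good}, some pair in $A\times B$ is good. This proves (ii).
\end{proof}

We shall map a tree into $\Gamma$ and keep control of where nodes of different kinds go. The proof of the next lemma adapts the argument of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax}.

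\begin{lemma}\label{l:tree}
Let $s,p,\Delta$ be positive integers, and let $\Gamma'$ be a graph, with loops allowed, in which any two sets of at least $s$ vertices are joined by an edge or a loop. Let $\cT$ be a tree of maximum degree at most $\Delta$ whose nodes are of kinds $1,\dots,p$, with $n_i$ nodes of kind $i$. If $Y_1,\dots,Y_p\subseteq V(\Gamma')$ are disjoint and $|Y_i|\ge n_i+10p\Delta s$, then $\cT$ has an embedding in $\Gamma'$ which sends the nodes of kind $i$ to $Y_i$.
\end{lemma}

\begin{proof}
Let $N(A)$ be the set of vertices with a neighbor in $A$. If $|A|\ge s$, then fewer than $s$ vertices lie outside $N(A)$.

Start with empty sets $B_1,\dots,B_p$, and write $B$ for their current union. As long as there are $i$ and a set $A$ outside $B$ with $|A|\le2s$ and $|N(A)\cap Y_i\setminus B|<(\Delta+1)|A|$, add $A$ to $B_i$. At all times $|N(B_i)\cap Y_i\setminus B|\le(\Delta+1)|B_i|$. At the first moment when some $|B_i|\ge s$, we would have $|B_i|<3s$, $|B|<(p+2)s$, and hence
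\[
|Y_i|<s+(p+2)s+3(\Delta+1)s\le10p\Delta s,
\]
which is false. So the process ends with $|B|<ps$.

Root $\cT$ and embed it node by node outside $B$. Let $I$ be the current image. For $y\in I$ let $d_i(y)$ be the number of embedded children of kind $i$ of the node placed at $y$, and for $y\notin I$ put $d_i(y)=0$. We maintain
\[
\partial_i(A):=|N(A)\cap Y_i\setminus(B\cup I)|-\sum_{y\in A}(\Delta-d_i(y))\ge0
\]
for all $i$ and all sets $A$ outside $B$ with $|A|\le2s$. This holds after the root has been placed anywhere in its set $Y_i\setminus B$.

Suppose that the node at $y$ has an unembedded child of kind $i$, so that $d_i(y)<\Delta$. Call a set $A$ as above \emph{tight} if $\partial_i(A)=0$. If $s\le|A|\le2s$, then $\partial_i(A)>|Y_i|-s-ps-n_i-2\Delta s\ge0$, so tight sets have fewer than $s$ elements. Since $\partial_i$ is submodular, the union of two tight sets is tight. Let $A^*$ be the union of all tight sets which do not contain $y$. From $\partial_i(A^*\cup\{y\})\ge0=\partial_i(A^*)$ we see that $y$ has a neighbor $y'\in Y_i\setminus(B\cup I\cup N(A^*))$. Place the child at $y'$. Then $\partial_j$ does not change for $j\ne i$. The value $\partial_i(A)$ can drop only if $y\notin A$ and $y'\in N(A)$. In this case $A$ was not tight, and the value drops by one.
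\end{proof}

We also need the following theorem of Distel and Wood~\cite{DW}. Let $H$ be a graph with at least one edge, maximum degree at most $\Delta$, and treewidth at most $w$. Then $V(H)$ has a partition into \emph{bags} of size at most $18(w+1)\Delta$, indexed by the nodes of a tree $\cT$, such that the ends of each edge of $H$ lie in the same bag or in adjacent bags. Moreover, $\cT$ has maximum degree at most $6\Delta$ and at most $\max\{1,|V(H)|/(2w+2)\}$ nodes.

\begin{proof}[Proof of Lemma~\ref{l:sparse}]
We may assume $\eps\le1$. Put
\[
d=\frac1{4q},\qquad\eps'=\frac\eps8,\qquad\kappa=\frac{d^\Delta\eps'}{20},\qquad
\rho=\min\Big\{\delta,\ \frac{\kappa\eps'd^{\Delta+1}}{2\Delta}\Big\},
\]
and take $T$ from Lemma~\ref{l:structure}. Let $K_0$ and $p$ be integers with $K_0\ge36\Delta(\Delta+1)T/\kappa$ and $p\ge(36\Delta T/\kappa+2)^{2T}$. Put $\gamma=\kappa/(10^5p^2\Delta^2T)$ and take the corresponding $m$. Write $W=36\Delta w$. Let $b=C_1w$, where the integer constant $C_1\ge m$ is so large that $u=mb$ satisfies $\kappa u\ge\max\{K_0,4p\}W$. Let $G$ be the graph given by Lemma~\ref{l:structure} for $n=(1+\eps)N$. It exists when $N/w$ exceeds a constant, and its maximum degree is at most a constant times $w$. These two constants determine $D$.

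Fix a coloring of $G$, and take $R$, $\Gamma$, and the sets $U_{z,a}$ from Lemma~\ref{l:structure}. By (i),
\begin{equation}\label{eq:room}
\frac N{t|\Gamma|}\le\Big(1-\frac\eps3\Big)u .
\end{equation}
By assumption, for some $c$ the graph $H=H_c$ has a homomorphism $\psi$ to $R_c$ with loads at most $N/t$. In particular $|V(H)|\le N\le|V(G)|$, so we may assume that $H$ has an edge. Take a partition of $H$ into bags of size at most $W$ as above; its tree $\cT$ has at most $N/w$ nodes.

There is a set of at most $N/(wK_0)$ nodes whose removal splits $\cT$ into components with fewer than $K_0$ nodes. Let $X_0$ be the union of their bags, and let $X_1$ consist of $X_0$ and all its neighbors in $H$. Then $|X_1|\le\kappa N/T$, and every component of $H-X_0$ has at most $K_0W\le\kappa u$ vertices.

\medskip
\emph{Assigning bags to cells.} For each node of $\cT$ and each $a\in[t]$, record how many vertices of its bag lie in $\psi^{-1}(a)$, and how many lie in $\psi^{-1}(a)\cap X_1$. Round these $2t$ numbers up to multiples of $\kappa w/T$; the rounded values are at most $2W$. The resulting vector is the \emph{kind} of the node. There are at most $p$ kinds, which we number by elements of $[p]$. Let $n_i$ be the number of nodes of kind $i$, and put
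\[
y=\frac{\kappa u}{4pW}\ge1,\qquad k_i=\Big\lceil\frac{n_i}{|\Gamma|}+y\Big\rceil,\qquad k=\sum_{i=1}^pk_i\le\frac N{w|\Gamma|}+2py\le\frac{2Tu}w .
\]
Replace every vertex of $\Gamma$ by $k$ copies, of which $k_i$ are put in $Y_i$. Join two copies, equal or not, whenever their originals are joined by an edge or a loop. By (ii), this graph satisfies the assumption of Lemma~\ref{l:tree} with $s=\lceil\gamma k|\Gamma|\rceil\le4\gamma Tu|\Gamma|/w$. By the choice of $\gamma$,
\[
|Y_i|-n_i\ge y|\Gamma|\ge10p\cdot6\Delta\cdot s .
\]
So Lemma~\ref{l:tree} gives a homomorphism $\cT\to\Gamma$ under which each vertex of $\Gamma$ receives at most $k_i$ nodes of kind $i$.

Assign a vertex $v$ of $H$ to the set $U(v)=U_{z,\psi(v)}$, where $z$ is the image of the bag of $v$. For every edge $vv'$ of $H$, inequality \eqref{eq:dense} holds for subsets of $U(v)$ and $U(v')$. Consider one of the $2t$ recorded quantities, and let $Q$ be its sum over all bags. Rounding adds at most $\kappa N/T$ to this sum. So the bags sent to one vertex of $\Gamma$ contribute to it at most
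\[
\frac{Q+\kappa N/T}{|\Gamma|}+2yp\cdot2W\le\frac Q{|\Gamma|}+2\kappa u .
\]
By \eqref{eq:room}, each set $U_{z,a}$ is assigned at most $(1-2\eps')u$ vertices of $H$, and at most $3\kappa u$ of them belong to $X_1$.

\medskip
\emph{Embedding.} In each $U_{z,a}$ set aside a reserve of $\lfloor\eps'u\rfloor$ vertices. We embed $X_0$ first, and then the components of $H-X_0$ one after another. Each vertex $v$ has a set of candidates $C(v)\subseteq U(v)$. For $v\in X_1$ it is initially the reserve of $U(v)$. For $v\notin X_1$ it is created when we start the component of $v$, and consists of the vertices of $U(v)$ outside the reserve which are unused at that moment. In both cases it has at least $\eps'u/2$ elements, and no neighbor of $v$ has been embedded when it is created.

We place $v$ at an unused vertex $x\in C(v)$. For each unembedded neighbor $v'$ of $v$ we then replace $C(v')$ by the set of neighbors of $x$ in color $c$ within $C(v')$. We choose $x$ so that each such set keeps at least a $d$ fraction of its elements. Thus candidate sets always have at least $d^\Delta\eps'u/2=10\kappa u$ elements.

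Such an $x$ exists. Indeed, by \eqref{eq:dense}, at most $\rho u^2/(d|C(v')|)\le\kappa u/\Delta$ vertices of $U(v)$ have fewer than $d|C(v')|$ neighbors in color $c$ in $C(v')$. Furthermore, at most $3\kappa u$ vertices of $C(v)$ have been used if $v\in X_1$, and at most $\kappa u$ otherwise. So at most $4\kappa u$ candidates are excluded, and we obtain a copy of $H$ in color $c$.
\end{proof}

\section{Proof of Lemma~\ref{l:dense}}\label{sec:dense}

We may assume $\eps\le1/10$, and we prove the assertion with $1+5\eps$ in place of $1+\eps$. Graphs $H_c$ with more than $N$ vertices play no role, and we ignore them. The value of $\delta$ is fixed in the last step and depends only on $q,\Delta,\eps,\alpha$. We take $\beta$ small, and thus $N$ large, in terms of these parameters and $T$. The constants hidden in $O(\cdot)$ may depend on the same parameters.

Let $R$ be a $\delta$-template on $[t]$, $t\le T$, and suppose for a contradiction that
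\begin{equation}\label{eq:contra}
\text{every homomorphism $H_c\to R_c$ has a load greater than $(1+5\eps)N/t$.}
\end{equation}
We shall express this assumption by linear inequalities, and then find a completely colored sample of $R$ which preserves all the relevant ones.

Put $N'=(1+4\eps)N$. A {\bf weight} is a function $f\colon[t]\to[0,\infty)$ with average at most $1$. It {\bf excludes} a homomorphism $\phi\colon H_c\to R_c$ if $\sum_vf(\phi(v))\ge N'$. We use the minimax theorem in the following form. If no convex combination of a finite set of vectors in $\mathbb R^t$ has all coordinates at most $N'/t$, then there is a weight whose inner product with each of these vectors is at least $N'$.

\begin{claim}\label{cl:small}
If all components of $H_c$ have at most $\beta N$ vertices, then a single weight excludes all homomorphisms $H_c\to R_c$.
\end{claim}

\begin{proof}
Otherwise there is a random homomorphism whose expected loads are at most $N'/t$. Use an independent copy of it on each component. Each load then has variance at most $\beta N^2$. By Chebyshev's inequality, with positive probability all loads are at most $N'/t+\eps N/t$, contrary to \eqref{eq:contra}.
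\end{proof}

\begin{claim}\label{cl:trees}
If $H_c$ is a tree with at least $\alpha N$ vertices, then there are at most $13/\alpha$ weights such that each homomorphism $H_c\to R_c$ is excluded by one of them.
\end{claim}

\begin{proof}
Group the components of $R_c$ with at most $\alpha t/4$ vertices into at most $4/\alpha+1$ sets of size at most $\alpha t/2$. For each such set, $2/\alpha$ times its indicator function is a weight which excludes all homomorphisms into it.

Root $H_c$. Divide the remaining homomorphisms into at most $8/\alpha$ classes, according to the component of $R_c$ which contains the image and, if this component is bipartite, the side which contains the image of the root. It suffices to exclude each class by one weight. If this is impossible, there is a random member $\phi$ of the class whose expected loads are at most $N'/t$.

Partition $H_c$ into $O(\sqrt N)$ subtrees, called pieces, with $O(\sqrt N)$ vertices each. Take an independent copy of $\phi$ for each piece, and let $\phi^*(v)$ be the value at $v$ of the copy which belongs to the piece of $v$. The loads of $\phi^*$ have variance $O(N^{3/2})$. So with probability at least $2/3$ they are all at most $N'/t+\eps N/(2t)$.

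We turn $\phi^*$ into a homomorphism $g$, working downwards from the root, where we put $g=\phi^*$. Let $v$ have parent $v'$. If $\phi^*(v)$ is adjacent to $g(v')$ in $R_c$, put $g(v)=\phi^*(v)$. Otherwise let $g(v)$ be a uniformly random neighbor of $g(v')$. Then $g$ is a homomorphism in the same class. If it agrees with $\phi^*$ at $v$, then it does so at all descendants of $v$ in the same piece.

Let $v''$ lie $2t$ levels below $v$ in the same piece. The vertices $g(v)$ and $\phi^*(v'')$ are in the same component of $R_c$, and on the same side if it is bipartite. So they are joined by a walk of even length at most $2t$, and hence by a walk of length exactly $2t$. Given $\phi^*$ and the values of $g$ down to $v$, with probability at least $t^{-2t}$ the map $g$ follows this walk or meets $\phi^*$ earlier. Hence, at a vertex of depth at least $2tj$ in its piece, $g$ differs from $\phi^*$ with probability at most $(1-t^{-2t})^j$.

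Choose $j=O(1)$ for which this is at most $\eps/(8t)$. Only $O(\sqrt N)$ vertices have smaller depth. So the expected number of vertices at which $g\ne\phi^*$ is at most $\eps N/(6t)$, and with probability at least $2/3$ there are at most $\eps N/(2t)$ of them. Thus with positive probability $g$ contradicts \eqref{eq:contra}.
\end{proof}

Now let $H_c$ be the $k$th power of a path or a cycle $v_1\dots v_n$, where $n\ge\alpha N$; then $k\le\Delta$. Split $v_1,\dots,v_n$ into $h=\lfloor n/(k+1)\rfloor$ consecutive \emph{blocks} of $k+1$ vertices and a remainder. A \emph{clique} is a sequence in $[t]^{k+1}$ in which any two entries in different positions are adjacent in $R_c$. Join two cliques if they differ in one position, and call the components of the resulting graph {\bf chains}.

Under a homomorphism $\phi\colon H_c\to R_c$ the image of every block is a clique. All these cliques lie in one chain, since we can pass from a block to the next one by replacing its vertices one at a time, from left to right. We call it the chain of $\phi$.

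\begin{claim}\label{cl:powers}
For every chain there is a weight, bounded by $4(\Delta+1)/\alpha$, which excludes all homomorphisms with this chain.
\end{claim}

\begin{proof}
We may assume that the chain belongs to some homomorphism $\phi$. To each of its cliques $Q$ assign the vector $\ell_Q\in\mathbb R^t$ whose $a$th coordinate is $h$ times the number of entries of $Q$ equal to $a$. Suppose that a convex combination $\sum_Q\lambda_Q\ell_Q$ has all coordinates at most $N'/t$.

Take a walk of length $O(1)$ which starts at the image of the first block, visits every clique of the chain, and ends at the image of the last block. By repeating its terms we get a sequence $Q_1,\dots,Q_h$ with the same ends, in which consecutive terms differ in at most one position and each $Q$ occurs at most $\lambda_Qh+O(1)$ times. Map the $i$th block to $Q_i$, and keep $\phi$ on the remainder. Any $k+1$ consecutive vertices within the $i$th and $(i+1)$st blocks are mapped to a rearrangement of $Q_i$ or of $Q_{i+1}$. All other edges lie within the first block, the last block, and the remainder, where nothing has changed. So we have a homomorphism with loads at most $N'/t+O(1)$, contrary to \eqref{eq:contra}.

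Hence there is a weight $f$ whose sum over the entries of each clique of the chain is at least $N'/h$. This remains true if we replace $f$ by $\min\{f,N'/h\}$, and $N'/h\le4(\Delta+1)/\alpha$. Summing over the $h$ blocks, we see that $f$ excludes every homomorphism with this chain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:dense}]
Claims~\ref{cl:small} and~\ref{cl:trees} give at most $B=13q/\alpha$ weights in total; we call them \emph{basic}. At most $\eps t$ elements of $[t]$ have some basic weight greater than $B/\eps$. Let $x_1,\dots,x_s$ be independent uniformly random elements of the rest of $[t]$, where $s$ is a large constant depending only on $q,\Delta,\eps,\alpha$. Put $\delta=1/(8s^2)$ and $\Lambda=\max\{B/\eps,4(\Delta+1)/\alpha\}$.

Consider a color $c$ to which Claim~\ref{cl:powers} applies. For $I\in[s]^{k+1}$ let $x_I$ be the corresponding sequence of sampled elements. Call a chain \emph{heavy} if for some $I$ it contains $x_I$ with probability at least $\theta=s^{-2\Delta-3}$, and \emph{light} otherwise. Chains of one color are disjoint, so at most $s^{\Delta+1}/\theta=s^{3\Delta+4}$ of them are heavy.

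We claim that with positive probability the following three events hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item All pairs $x_ix_j$ are colored in $R$.
\item $\sum_jf(x_j)\le(1+3\eps)s$ for every basic weight $f$ and for the weight $f$ of every heavy chain.
\item If $I$ and $J$ have no common entry, then $x_I$ and $x_J$ do not lie in the same light chain.
\end{enumerate}
Indeed, (a) fails with probability at most $2s^2\delta=1/4$. For each weight in (b), the variables $f(x_j)$ are bounded by $\Lambda$ and have mean at most $1/(1-\eps)\le1+2\eps$. So, by Hoeffding's inequality, (b) fails with probability at most
\[
(B+qs^{3\Delta+4})\exp(-2\eps^2s/\Lambda^2)\le1/4 .
\]
In (c) the sequences $x_I$ and $x_J$ are independent, so for a given color they fall into the same light chain with probability at most $\theta$. Hence (c) fails with probability at most $qs^{2\Delta+2}\theta\le1/4$.

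Fix a sample which satisfies (a)--(c). Split the vertices of $K_N$ into parts $V_1,\dots,V_s$ of size at most $\lceil N/s\rceil$. Give the edges between $V_i$ and $V_j$ the color of $x_ix_j$; for $i=j$ this is the color of a loop. Since $K_N\to\bH$, some color $c$ contains a copy of $H_c$. This copy defines a homomorphism $\phi\colon H_c\to R_c$, and for every weight $f$ in (b) we have
\[
\sum_vf(\phi(v))\le\lceil N/s\rceil(1+3\eps)s<N' .
\]
So none of these weights excludes $\phi$. By Claims~\ref{cl:small}--\ref{cl:powers}, $H_c$ is a power of a path or a cycle, and the chain of $\phi$ is light.

The first block of the copy meets at most $\Delta+1$ parts. As $s$ is large, these parts contain at most $(\Delta+1)\lceil N/s\rceil<h$ vertices, so another block avoids all of them. The images of the two blocks are $x_I$ and $x_J$, where $I$ and $J$ have no common entry. This contradicts (c) and completes the proof.
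\end{proof}

\end{document}
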